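\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{exple}{Example}

\newcommand{\CC}{\mathbb C}\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}\newcommand{\cW}{\mathcal W}\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}\newcommand{\cY}{\mathcal Y}
\newcommand{\rss}{{\rm ss}}
\newcommand{\eu}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\smallskip\par}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Rec}{Rec}\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\rk}{rk}

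\begin{document}
\title[Bidilation: small values and maximal growth]{Bidilation of Littlewood-Richardson coefficients: small values and maximal growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda(p,q)$ be the partition obtained from $\lambda$ by replacing each box by a rectangle with $q$ rows and $p$ columns. Chaput and Ressayre computed $c_{\lambda(p,q),\mu(p,q)}^{\nu(p,q)}$ when the Littlewood-Richardson coefficient $c=c_{\lambda,\mu}^\nu$ equals $2$. We compute it when $c=3$ and $c=4$: exactly three, respectively six, functions of $(p,q)$ occur.

For every $c\geq2$, we determine the fastest possible growth in $p$. In particular, the largest degree of the polynomial $p\mapsto c_{p\lambda,p\mu}^{p\nu}$ is
$$
\left\lfloor \frac{4c+3-\sqrt{40c-15}}{2}\right\rfloor .
$$
For $c\geq 6$, we find all the bidilated coefficients of the triples that reach this degree. The results hold for all quivers without oriented cycles.
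\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda,\mu,\nu$ be partitions with at most $n$ parts. The Littlewood-Richardson coefficient $c=c_{\lambda,\mu}^\nu$ is the multiplicity of the Schur module $S^\nu\CC^n$ in $S^\lambda\CC^n\otimes S^\mu\CC^n$. For positive integers $p$ and $q$, multiplying each part of $\lambda$ by $p$ and repeating it $q$ times gives a partition $\lambda(p,q)$. Assume that $c>0$ and set
\begin{equation}\label{eq:F}
F(p,q)=c_{\lambda(p,q),\mu(p,q)}^{\nu(p,q)}.
\end{equation}
Conjugating the three partitions exchanges $p$ and $q$. By \cite{DW02}, $F$ is a polynomial in each variable when the other one is fixed. We write
$$
d=\deg_pF(p,1)\qquad\text{and}\qquad d'=\deg_qF(1,q).
$$
The two smallest values of $c$ determine $F$:

\begin{theo}\label{th:known}
If $c=1$ then $F(p,q)=1$. If $c=2$ then $F(p,q)=\binom{p+q}{q}$.
\end{theo}

The first assertion amounts to Fulton's conjecture \cite{KTW,Bel}. The second is the main theorem of Chaput and Ressayre \cite{CR}; its case $q=1$ was conjectured in \cite{KTT} and proved by Ikenmeyer \cite{Ike} and Sherman \cite{She}.

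For larger $c$, two more families of functions are needed. The first one counts matrix semi-invariants:
$$
\Mat_m(p,q)=\dim S^{pq}(\CC^m\otimes\CC^q\otimes\CC^q)^{\SL_q\times\SL_q}.
$$
The second one is attached to positive integers $a=(a_1,\dots,a_k)$ with even sum:
$$
\Rec_a(p,q)=\dim\left(S^{(pa_1)^q}\CC^{2q}\otimes\cdots\otimes S^{(pa_k)^q}\CC^{2q}\right)^{\SL_{2q}},
$$
where $(pa_i)^q$ is the rectangle with $q$ rows of length $pa_i$. Our first result continues Theorem~\ref{th:known}.

\begin{theo}\label{th:small}
If $c=3$ or $c=4$, then $F$ is determined by $(c,d,d')$, and it is one of the following nine functions. Each of them occurs.
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccc}
c=3,\ (d,d')&(1,2)&(2,1)&(2,2)\\ \hline
F(p,q)&\binom{2p+q}{q}&\binom{p+2q}{p}&\Mat_3(p,q)\\[3mm]
c=4,\ (d,d')&(1,3)&(3,1)&(2,2)\\ \hline
F(p,q)&\binom{3p+q}{q}&\binom{p+3q}{p}&\binom{p+q}{q}^2\\[3mm]
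c=4,\ (d,d')&(2,3)&(3,2)&(3,3)\\ \hline
F(p,q)&\Rec_{(2,2,2,1,1)}(p,q)&\Rec_{(2,2,2,1,1)}(q,p)&\Mat_4(p,q)
\end{array}
$$
\end{theo}

Our main result extends Theorem~\ref{th:known} to every value of $c$. Set
$$
D(c)=\left\lfloor \frac{4c+3-\sqrt{40c-15}}{2}\right\rfloor .
$$
For $c=2,3,\dots,12$, this integer is $1,2,3,4,6,7,8,10,11,13,14$.

\begin{theo}\label{th:growth}
Assume that $c\geq2$.
\begin{enumerate}
\item We have $1\leq d\leq D(c)$, and both bounds are reached for every $c$.
\item For every $c\geq3$ and $q\geq1$, the largest possible degree of $p\mapsto F(p,q)$ is $(D(c)-1)q^2+1$.
\item If $d'\neq2$ then $d\leq c-1$.
\item If $d=1$ then $F(p,q)=\binom{(c-1)p+q}{q}$. If $d=D(c)$ and $c\geq6$, then $F(p,q)=\Rec_a(q,p)$ for some $a=(a_1,\dots,a_5)$.
\end{enumerate}
\end{theo}

Both theorems are proved for semi-invariants of any quiver without oriented cycles (see Section~\ref{sec:setting}). The proofs use Fulton's conjecture, but not the second assertion of Theorem~\ref{th:known}.

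For $c=3$ and $q=1$, Theorem~\ref{th:small} gives the alternative between $2p+1$ and $\binom{p+2}{2}$ predicted in \cite{KTT}. Prasad \cite{Pra} proved this alternative for rectangular Kostka numbers, and Garber, Pak and Slonim \cite{GPS} for all Kostka numbers. The latter authors also obtain $d\leq c-1$ for Kostka numbers. This inequality fails for Littlewood-Richardson coefficients: an example of Belkale, worked out in \cite[Section 6]{CR}, has $c=d=6$. Theorem~\ref{th:growth} says by how much it can fail.

\bigskip

Here is an outline of the argument. Two moduli spaces of quiver representations, of dimensions $d$ and $d'$, are attached to $F$. A general point $V$ of the second one defines a determinantal divisor on the first one, in a linear system of dimension $c-1$. The cokernel of the defining matrix is a sheaf of rank one on this divisor, and after a change of quiver it determines $V$. The main step is to show that the divisor has mild singularities. When $d\geq3$, Kodaira vanishing then prevents the sheaf from moving on a fixed divisor, so that $d'\leq c-1$.

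When $d=2$, the first moduli space is a del Pezzo surface of degree at least $5$, and $d'$ is controlled by the self-intersection of the polarization. The number $D(c)$ comes from an optimization in the Picard lattice of the quintic del Pezzo surface.

Recovering an object from a cokernel sheaf is a classical idea; see \cite{Bea}, and \cite{BV} for vector bundles on curves. Our study of the divisor starts from a dimension count in the style of \cite{Sch92,Bel,She}. The use of Teleman's quantization theorem is borrowed from \cite{BBFPR,BBFR}.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Moduli spaces of quiver representations}

\subsection{Notation}

Let $Q=(Q_0,Q_1)$ be a quiver without oriented cycles. The complex representations of dimension vector $\beta$ form a vector space $R_\beta$, on which $G_\beta=\prod_x\GL_{\beta_x}$ acts. We call $\beta$ \emph{sincere} if no $\beta_x$ is zero. For representations $V$ and $W$ of dimensions $\alpha$ and $\beta$, the map
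$$
\partial^V_W:\bigoplus_{x\in Q_0}\Hom(V_x,W_x)\to\bigoplus_{a\in Q_1}\Hom(V_{ta},W_{ha}),\quad \phi\mapsto(W_a\phi_{ta}-\phi_{ha}V_a)_a
$$
has kernel $\Hom(V,W)$ and cokernel $\Ext(V,W)$. Its index is the Euler form $\eu\alpha\beta$, which is nondegenerate. If $\Ext(V,W)=0$, then $\Ext(V',W')=0$ for every subrepresentation $V'$ of $V$ and every quotient $W'$ of $W$.

Let $\ext(\alpha,\beta)$ be the generic dimension of $\Ext(V,W)$. By \cite[Theorems 3.3 and 5.4]{Sch92}:
\begin{itemize}
\item[(S1)] $\ext(\alpha,\beta)=0$ if and only if a general (equivalently, every) representation of dimension $\alpha+\beta$ has a subrepresentation of dimension $\alpha$;
\item[(S2)] $\ext(k\alpha,l\beta)=kl\ext(\alpha,\beta)$ for $k,l\geq0$.
\end{itemize}

\subsection{Semi-invariants}

A \emph{weight} is a linear form $\sigma:\ZZ^{Q_0}\to\ZZ$, and $\SI(\beta)_\sigma\subset\CC[R_\beta]$ is the space of semi-invariants of weight $\sigma$. When $\eu\alpha\beta=0$, set $\Delta(V,W)=\det\partial^V_W$. We use the following facts from \cite{DW00} and \cite[Section 2]{DW11}.
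\begin{itemize}
\item[(D1)] The functions $\Delta(V,\cdot)$ span $\SI(\beta)_{\eu\alpha\cdot}$, and the functions $\Delta(\cdot,W)$ span $\SI(\alpha)_{-\eu\cdot\beta}$. These two spaces have the same dimension, denoted by $\alpha\circ\beta$. If $\beta$ is sincere and $\SI(\beta)_\sigma\neq0$, then $\sigma=\eu\alpha\cdot$ for a dimension vector $\alpha$.
\item[(D2)] If $V'\subset V$ and $\eu{\dim V'}\beta=0$, then $\Delta(V,\cdot)$ equals $\Delta(V',\cdot)\Delta(V/V',\cdot)$ up to a nonzero scalar.
\item[(D3)] (Fulton's conjecture.) If $\alpha\circ\beta=1$ then $p\alpha\circ q\beta=1$ for all $p,q$.
\end{itemize}

\subsection{GIT-quotients}\label{sec:git}

A representation $W$ with $\sigma(\dim W)=0$ is $\sigma$-\emph{semistable} (resp. \emph{stable}) if $\sigma(\dim W')\leq0$ (resp. $<0$) for every proper nonzero subrepresentation $W'$. A dimension vector is called (semi)stable if its general representation is. Let $\beta$ be semistable. By \cite{King}, the semistable locus $R_\beta^\rss(\sigma)$ has a projective good quotient $M_\sigma(\beta)$. Two representations have the same image in it if and only if they have the same stable Jordan-H\"older factors. If $\beta$ is stable, then $\dim M_\sigma(\beta)=1-\eu\beta\beta$.

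The variety $M_\sigma(\beta)$ is unirational and has rational singularities. The weight $\sigma$ descends to an ample line bundle $L$ on it, and $H^0(L^p)=\SI(\beta)_{p\sigma}$ \cite[Proposition 3.1]{She}. The dimension of this space is a polynomial in $p\geq 0$ \cite{DW02}.

Write $\beta=\sum m_i\beta_i$, where the $\beta_i$ are the distinct dimensions of the stable factors of a general representation. This is the \emph{stable decomposition} of $\beta$. We call $\beta_i$ \emph{real}, \emph{isotropic} or \emph{wild} if $\eu{\beta_i}{\beta_i}$ is $1$, $0$ or negative. By \cite[Section 3]{DW11}, wild terms have $m_i=1$, and
\begin{equation}\label{eq:stabledec}
\SI(\beta)_{p\sigma}\simeq\bigotimes_iS^{m_i}\SI(\beta_i)_{p\sigma}.
\end{equation}
Moreover, the stable decomposition of $q\beta$ consists of the real and isotropic $\beta_i$, with multiplicities $qm_i$, and of the vectors $q\beta_i$ with $\beta_i$ wild.

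\subsection{The tautological bundles}

\begin{lemma}\label{lem:codim}
Let $W\in R_\beta$ have a subrepresentation $W'$ of dimension $\beta'$ such that $\Hom(W',W/W')=0$. Then the representations having a subrepresentation of dimension $\beta'$ form an irreducible closed subset of $R_\beta$ of codimension $-\eu{\beta'}{\beta-\beta'}$.
\end{lemma}

\begin{proof}
The pairs consisting of a point of $R_\beta$ and a subrepresentation of dimension $\beta'$ form a vector bundle over a product of Grassmannians, of total dimension $\dim R_\beta+\eu{\beta'}{\beta-\beta'}$. Its projection to $R_\beta$ is proper. The fiber over $W$ has tangent space $\Hom(W',W/W')=0$ at $W'$, so the projection is generically finite onto its image.
\end{proof}

Let $\cW=(\cW_x)$ be the tautological representation over $R_\beta$. For a representation $V$, let $\Phi(V)$ be the two-term complex of $G_\beta$-equivariant bundles given by $\partial^V_\cW$, in degrees $0$ and $1$. The next lemma is proved in \cite{BBFPR,BBFR} under stronger assumptions.

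\begin{lemma}\label{lem:ff}
Assume that $\beta$ is sincere and that the complement of $R_\beta^\rss(\sigma)$ has codimension at least $2$. Then $\cW_x^*\otimes\cW_y$ has no invariant higher cohomology on $R_\beta^\rss(\sigma)$, and the contravariant functor $\Phi:D^b(Q)\to D^b_{G_\beta}(R_\beta^\rss(\sigma))$ is fully faithful.
\end{lemma}

\begin{proof}
We use Teleman's theorem \cite{Tel} in the form of \cite[Section 3]{BBFPR}. Each unstable Harder-Narasimhan type $(\beta_1,\dots,\beta_r)$ comes with a one-parameter subgroup, acting on the graded pieces with weights $k_1>\dots>k_r$. Set
$$
\eta=-\sum_{i<j}(k_i-k_j)\eu{\beta_i}{\beta_j}=\sum_{l<r}(k_l-k_{l+1})e_l,\qquad e_l=-\Big\langle\sum_{i\leq l}\beta_i,\sum_{j>l}\beta_j\Big\rangle .
$$
Suppose that, for every type, this subgroup acts on an equivariant bundle over its fixed locus with weights smaller than $\eta$. The theorem says that the bundle then has the same invariant cohomology on $R_\beta$ and on $R_\beta^\rss(\sigma)$.

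Lemma~\ref{lem:codim} applies to each step of a Harder-Narasimhan filtration. Thus $e_l$ is the codimension of a set of unstable points, and $e_l\geq2$. The weights on $\cW_x^*\otimes\cW_y$ are therefore at most $k_1-k_r<\eta$, and we may compute on the affine space $R_\beta$.

There, higher cohomology vanishes, and the invariant sections are spanned by the paths from $x$ to $y$ \cite{LP}. These sections are independent, since they are nonzero and have distinct multidegrees. As $\Phi$ sends the indecomposable projective representations to the $\cW_x$, it is fully faithful.
\end{proof}

\section{Geometric formulation of the main theorems}\label{sec:setting}

A \emph{bidilation function} is a function of the form $F(p,q)=p\alpha\circ q\beta$ with $\alpha\circ\beta>0$, and $(Q,\alpha,\beta)$ is called a \emph{presentation} of $F$. Set $c=F(1,1)$, and define $d$ and $d'$ as in the introduction. Given a presentation, we write $\sigma=\eu\alpha\cdot$, $G=G_\beta$ and $M=M_\sigma(\beta)$. The polarized variety $(M,L)$ has dimension $d$, and we call $\bigoplus_p\SI(\beta)_{p\sigma}$ the \emph{algebra} of the presentation. Stability of $\beta$ refers to $\sigma$, and stability of $\alpha$ refers to $-\eu\cdot\beta$. The transpose $F^t(p,q)=F(q,p)$ has the presentation $(Q^{\rm op},\beta,\alpha)$.

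The function \eqref{eq:F} is a bidilation function. Following \cite{DW00}, take three arms $1\to2\to\cdots\to n$ glued at $n$, and let $\beta$ equal $i$ at the vertices $i$. Let $\sigma$ equal $\lambda_i-\lambda_{i+1}$, $\mu_i-\mu_{i+1}$ and $\nu_{n-i}-\nu_{n-i+1}$ along the arms, and $\lambda_n+\mu_n-\nu_1$ at the center. The Cauchy formula shows that \eqref{eq:F} is $\dim\SI(q\beta)_{p\sigma}$, and (D1) provides $\alpha$. We shall prove Theorems~\ref{th:small} and~\ref{th:growth} for all bidilation functions, and give examples of the form \eqref{eq:F} for the existence assertions.

The function $\Mat_m$ is presented by the quiver with two vertices and $m$ parallel arrows, with $\beta=(1,1)$ and $\sigma=(1,-1)$. If $\sum a_i=2N$, then $\Rec_a$ is presented by the star with $k$ sources and one sink, with
\begin{equation}\label{eq:star}
\alpha=(a_1,\dots,a_k;N),\qquad\beta=(1,\dots,1;2),\qquad\sigma=(a_1,\dots,a_k;-N).
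\end{equation}
It is also of the form \eqref{eq:F}. Indeed, take $\nu_i=a_i+\dots+a_k$, $\lambda_i=\nu_{i+1}$ and $\mu=(N,N)$. The skew Schur function of shape $\nu(p,q)/\lambda(p,q)$ is then the product of the Schur functions of the rectangles $(pa_i)^q$.

We call $F$ \emph{primitive} if it has a presentation in which $\beta$ is stable and wild. In this case $d\geq2$ and $\deg_pF(p,q)=(d-1)q^2+1$. We call $F$ \emph{binomial} if $F(p,q)=\binom{ap+bq}{bq}$ for some positive integers $a,b$.

\begin{prop}\label{prop:factor}
Every bidilation function is a product of binomial and primitive functions. If $F$ is primitive, then so is $F^t$. Moreover, in any presentation of a primitive $F$, the stable decompositions of $\alpha$ and of $\beta$ each consist of one wild term and of real terms.
\end{prop}

\begin{proof}
Apply \eqref{eq:stabledec} to $q\beta$. A real term contributes $1$, and a wild term contributes a primitive function. For an isotropic term, $M_\sigma(\beta_i)$ is a normal unirational curve. Hence it is $\PP^1$, polarized by some $\cO(a)$, and the contribution is $\binom{ap+m_iq}{m_iq}$.

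For any such product, $\deg_pF(p,q)=Aq^2+Bq+C$, where $C$ is the number of primitive factors, and $B=0$ exactly when there is no binomial factor. If $F$ is primitive then $(B,C)=(0,1)$. This gives the assertion on $\beta$. It also shows that $F$ is neither binomial nor a product of two nonconstant bidilation functions. The same is then true of $F^t$, so $F^t$ is primitive, and the assertion on $\alpha$ follows.
\end{proof}

\section{Preparation of the proof of the main theorems}

\subsection{Removing unstable divisors}

Consider a presentation with $\beta$ stable. A weight $\theta$ with $\theta(\beta)=0$ is \emph{adjacent} to $\sigma$ if, on $R_\beta$, $\sigma$-stable implies $\theta$-stable and $\theta$-semistable implies $\sigma$-semistable. Examples are $\sigma$ itself, and $k\sigma+\theta_0$ with $\theta_0(\beta)=0$ and $k\gg0$. An adjacent weight gives a birational morphism $M_\theta(\beta)\to M$.

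A presentation of a primitive function is \emph{tight} if $\beta$ is sincere, $\alpha$ and $\beta$ are stable, and the $\theta$-unstable locus has codimension at least $2$ in $R_\beta$ for every adjacent $\theta$. One cannot always reach a tight presentation without changing $F$, but the change goes in the right direction.

\begin{prop}\label{prop:tight}
Given a presentation of a primitive function $F$, there is a primitive function $\bar F$ having a tight presentation with the same algebra. In particular, $F$ and $\bar F$ have the same $c$ and $d$. Moreover, either $\bar F=F$ or $d'(\bar F)>d'(F)$.
\end{prop}

\begin{proof}
We use three operations. The first one replaces $Q$ by the support of $\beta$, and $\alpha$ by the vector given by (D1). The second one replaces $\beta$ or $\alpha$ by its wild term. Neither changes $F$. Neither changes the algebra: for $\beta$, restrict semi-invariants to direct sums with the fixed real factors; for $\alpha$, multiply by the powers of the semi-invariant attached to the real factors. These maps are injective, hence bijective.

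Assume now that $\beta$ is sincere and that $\alpha$ and $\beta$ are stable. Suppose that, for some adjacent $\theta$, the $\theta$-unstable locus contains a prime divisor $\{f=0\}$. Then $f$ is a semi-invariant, of some weight $\eu\epsilon\cdot$. Take a nonzero $s\in\SI(\beta)_{k\theta}$ with $k>0$, and write $s=f^ms'$ with $f\nmid s'$. If $g\in\SI(\beta)_{\eu\epsilon\cdot}$ were not proportional to $f$, then $g^ms'$ would have weight $k\theta$ and would not vanish on the divisor. Hence $\epsilon\circ\beta=1$.

So $f$ is proportional to $\Delta(E,\cdot)$ for a general $E\in R_\epsilon$. Since $f$ is irreducible and $\beta$ is sincere, (D2) shows that $E$ is $-\eu\cdot\beta$-stable. By (D3) its moduli space is a point. Thus $\eu\epsilon\epsilon=1$ and $E$ is exceptional.

Let $E^\perp$ be the category of representations $W$ with $\Hom(E,W)=\Ext(E,W)=0$. By \cite[Sections 2 and 3]{Sch91}, it is equivalent to the category of representations of a quiver $Q'$ with one vertex less and no oriented cycle, and the equivalence preserves the Euler form. Moreover, if $\beta'$ corresponds to $\beta$, the open set $\{\Delta(E,\cdot)\neq0\}\subset R_{q\beta}$ is isomorphic to $G_{q\beta}\times^{G_{q\beta'}}R_{q\beta'}$.

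The third operation passes to $Q'$, $\beta'$ and the restriction of $\sigma$, and then to the support of $\beta'$. The vector $\beta'$ is still stable and wild. The new semi-invariants are the old ones with $\Delta(E,\cdot)$ inverted, so the new function is
$$
F_1(p,q)=\max_{k\geq0}\ (p\alpha+k\epsilon)\circ q\beta .
$$
A function of weight $p\sigma$ on $\{f\neq0\}$ is regular on $R_\beta^\rss(\theta)$. It thus defines a section of the pullback of $L^p$ to $M_\theta(\beta)$, hence a section of $L^p$ on the normal variety $M$. So the algebra is unchanged.

If $\ext(\epsilon,\alpha)=0$ or $\ext(\alpha,\epsilon)=0$, then by (S1) and (S2) every representation of dimension $p\alpha+k\epsilon$ is an extension of representations of dimensions $p\alpha$ and $k\epsilon$, in some order. Then (D1)--(D3) give $F_1=F$.

Otherwise, take a general $V\in R_\alpha$. There are nonsplit extensions of $V$ by $E$ and of $E$ by $V$. Each has a single proper nonzero subrepresentation on which $\eu\cdot\beta$ vanishes, of dimension $\epsilon$ in one case and $\alpha\neq\epsilon$ in the other. A general representation of dimension $\alpha+\epsilon$ therefore has none, and $\alpha+\epsilon$ is stable. There is no nonzero morphism between $V$ and $E$, so
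$$
d'(F_1)\geq1-\eu{\alpha+\epsilon}{\alpha+\epsilon}=d'(F)-1+\ext(\epsilon,\alpha)+\ext(\alpha,\epsilon)>d'(F).
$$

Each nontrivial operation lowers $(|Q_0|,\sum_x(\alpha_x+\beta_x))$ in the lexicographic order. So the process stops, and it stops at a tight presentation.
\end{proof}

\begin{lemma}\label{lem:X}
Consider a tight presentation with $\beta$ indivisible. Then the non-stable locus has codimension at least $2$ in $R_\beta$. There are a smooth projective variety $X$ and a birational morphism $X\to M$ contracting no divisor, such that:
\begin{enumerate}
\item $\Pic X$ is the group of weights vanishing on $\beta$, the sections of a line bundle are the semi-invariants of its weight, and $-K_X$ has weight $\eu\beta\cdot-\eu\cdot\beta$;
\item $H^1(X,T_X)=0$;
\item after a twist by a character, $\Phi$ descends to a fully faithful contravariant functor $D^b(Q)\to D^b(X)$.
\end{enumerate}
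\end{lemma}

\begin{proof}
All points of a prime divisor of non-stable points have a subrepresentation of some fixed dimension $\beta'\neq0,\beta$ with $\sigma(\beta')\geq0$. As $\beta'$ is not proportional to $\beta$, some adjacent weight is positive on $\beta'$. This contradicts tightness.

Let $X=M_\theta(\beta)$, for an adjacent $\theta$ vanishing on no vector $0<\beta'<\beta$. Then $R_\beta^\rss(\theta)\to X$ is a principal $G/\CC^*$-bundle, and $X\to M$ is an isomorphism over the stable locus, so it contracts no divisor. A twist of $\cW$ descends to a family $\cU$ on $X$, and there is an exact sequence
$$
0\to\cO\to\bigoplus_x\cU_x^*\otimes\cU_x\to\bigoplus_a\cU_{ta}^*\otimes\cU_{ha}\to T_X\to0 .
$$
Assertion (1) follows from tightness and from this sequence. Assertions (2) and (3) follow from the sequence and Lemma~\ref{lem:ff}.
\end{proof}

For $v\in\ZZ^{Q_0}$, the class $\Phi(v)\in K_0(X)$ has rank $\eu v\beta$. If this rank is zero, its first Chern class is $-L_v$, where $L_v$ is the line bundle of weight $\eu v\cdot$. In that case, Riemann-Roch applied to $\eu vv=\chi(\Phi(v),\Phi(v))$ gives
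\begin{equation}\label{eq:RR}
\eu vv=-L_v^2\ \text{ if }\dim X=2,\qquad 2\eu vv=K_X\cdot L_v^2\ \text{ if }\dim X=3.
\end{equation}

\subsection{Singularities of the determinantal divisor}

\subsubsection{The statement}

Consider any presentation with $\beta$ stable and wild, and write $R^\rss=R_\beta^\rss(\sigma)$ and $H=\bigoplus_x\Hom(\CC^{\alpha_x},\CC^{\beta_x})$. For $V\in R_\alpha$, define the schemes
$$
\Theta=\{W\in R^\rss:\Delta(V,W)=0\},\quad
\tilde\Theta=\{(W,[\phi])\in R^\rss\times\PP(H):\partial^V_W\phi=0\},
$$
and let $\pi:\tilde\Theta\to\Theta$ be the projection.

\begin{prop}\label{prop:theta}
Let $V$ be general.
\begin{enumerate}
\item The scheme $\tilde\Theta$ is an irreducible local complete intersection of dimension $\dim R_\beta-1$, and its singular locus has codimension at least $3$.
\item The divisor $\Theta$ is reduced and irreducible, and its singular locus has codimension at least $3$ in $R^\rss$. The map $\pi$ is an isomorphism over the smooth locus of $\Theta$.
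\end{enumerate}
\end{prop}

\subsubsection{Stratification by the rank}

We let $V$ vary. Let $\cZ$ be the scheme of triples $(V,W,\phi)\in R_\alpha\times R_\beta\times(H\setminus\{0\})$ with $\partial^V_W\phi=0$. It is defined by $\dim H$ equations, so its components have dimension at least $e=\dim R_\alpha+\dim R_\beta$.

For a dimension vector $\gamma\neq0$, let $Z_\gamma\subset\cZ$ be the locus where $\phi$ has rank $\gamma$. We write $K$, $I$ and $C$ for the kernel, image and cokernel of $\phi$, and we set
$$
\kappa=\alpha-\gamma,\qquad\delta=\beta-\gamma,\qquad h(\gamma)=\eu\kappa\delta .
$$
The elements of $H$ of rank $\gamma$ form an orbit of dimension $\sum_x(\alpha_x\beta_x-\kappa_x\delta_x)$. Over this orbit, $Z_\gamma$ is a vector bundle of rank $e-\sum_a(\alpha_{ta}\beta_{ha}-\kappa_{ta}\delta_{ha})$. Hence $Z_\gamma$ is smooth and irreducible of dimension $e-h(\gamma)$.

\begin{lemma}\label{lem:slice}
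Let $\cY$ be the scheme of triples $(K,C,\psi)$ with $K\in R_\kappa$, $C\in R_\delta$ and $\psi\in\Hom(K,C)$. Each point of $Z_\gamma$ has a neighborhood in $\cZ$ isomorphic to the product of $\cY$ with a smooth variety. In this neighborhood, $Z_\gamma$ is given by $\psi=0$, and $K$ and $C$ are the kernel and cokernel of $\phi$ along $Z_\gamma$. In particular, $\cZ$ is smooth wherever $\Ext(K,C)=0$.
\end{lemma}

\begin{proof}
Write $\CC^\alpha=\CC^\kappa\oplus\CC^\gamma$ and $\CC^\beta=\CC^\gamma\oplus\CC^\delta$. Consider the open subset of $H$ where the block $\CC^\gamma\to\CC^\gamma$ is invertible. By Gaussian elimination, it is the product of a smooth subvariety of $G_\alpha\times G_\beta$ with the set of matrices $\phi$ below:
$$
\phi=\begin{pmatrix}0&1\\ \psi&0\end{pmatrix},\qquad
V=\begin{pmatrix}K&\xi\\ u&I\end{pmatrix},\qquad
W=\begin{pmatrix}I'&\zeta\\ v&C\end{pmatrix}.
$$
The equation $\phi V=W\phi$ reads $u=\zeta\psi$, $v=\psi\xi$, $I'=I$ and $\psi K=C\psi$. Its solutions form the product of $\cY$ with the space of all $(I,\xi,\zeta)$. The translates of this chart cover $Z_\gamma$. Finally, $\cY$ is a vector bundle over the open set where $\Ext(K,C)=0$.
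\end{proof}

Call $\gamma$ \emph{relevant} if the open subset of $Z_\gamma$ where $W$ is semistable dominates $R_\alpha$.

\begin{lemma}\label{lem:relevant}
Let $\gamma$ be relevant. Then $\ext(\kappa,\gamma)=\ext(\alpha,\delta)=\ext(\kappa,\delta)=0$, and so $h(\gamma)\geq0$. Moreover, if $C$ is a quotient of some $W\in R^\rss$, then $\Ext(K_m,C)=0$ for some $m\geq1$ and some $K_m\in R_{m\kappa}$.
\end{lemma}

\begin{proof}
We have $\ext(\kappa,\gamma)=0$ by (S1). If $W$ is semistable, (D1) gives $V_m\in R_{m\alpha}$ with $\Ext(V_m,W)=0$. By (S2) and (S1), $V_m$ has a subrepresentation $K_m$ of dimension $m\kappa$. Then $\Ext(V_m,C)=\Ext(K_m,C)=0$. Since $C$ can be chosen of dimension $\delta$, (S2) gives the remaining assertions.
\end{proof}

We can therefore fix a dense open set $U\subset R_\alpha$ with two properties. First, the part $\cZ^\circ$ of $\cZ$ lying over $U\times R^\rss$ meets only relevant strata. Second, for every $V\in U$ and every relevant $\gamma$, there is $C_0\in R_\delta$ with $\Ext(V,C_0)=0$.

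The next lemma is the key point, and it is here that the stability of $\beta$ is used.

\begin{lemma}\label{lem:key}
If $\gamma$ is relevant and $h(\gamma)=0$, then $\Ext(K,C)=0$ at every point of $Z_\gamma\cap\cZ^\circ$.
\end{lemma}

\begin{proof}
We may assume that $\kappa,\delta\neq0$. Take $V\in U$ and $C_0$ as above. Any subrepresentation $K\subset V$ of dimension $\kappa$ satisfies $\Ext(K,C_0)=0$. As $\eu\kappa\delta=0$, we get
\begin{equation}\label{eq:C0}
\Hom(K,C_0)=0\qquad\text{and}\qquad\Delta(K,C_0)\neq0 .
\end{equation}
Then $\Ext(V/K,C_0)$ embeds in $\Ext(V,C_0)$, so $\ext(\gamma,\delta)=0$.

We claim that $m\kappa\circ\delta=1$ for all $m$. Fix a general $(K,I)\in R_\kappa\times R_\gamma$, and let $C\in R_\delta$ be general. Then $\Ext(K,I)=\Ext(I,C)=0$, and $C$ belongs to
$$
K^\perp=\{Y:\Hom(K,Y)=\Ext(K,Y)=0\}.
$$
This category is closed under cokernels, and its objects are $\eu\kappa\cdot$-semistable. The image of a morphism from $I$ to an object of $K^\perp$ lies in $K^\perp$: indeed $\Hom(K,\cdot)$ vanishes on it because it is a subobject, and $\Ext(K,\cdot)$ because it is a quotient of $I$. Applying this to direct sums, we see that $I$ has a largest quotient $\bar I$ in $K^\perp$.

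Divide $C$ by the image of a nonzero morphism from $I$, and repeat as long as possible. We obtain an exact sequence $0\to C'\to C\to C''\to0$, where $C'$ is filtered by quotients of $\bar I$ lying in $K^\perp$, where $C''\in K^\perp$, and where $\Hom(I,C'')=0$. Also $\Ext(I,C'')=0$. Let $\delta'$ and $\delta''$ be the dimensions of $C'$ and $C''$. Then
$$
\sigma(\delta'')=\eu\kappa{\delta''}+\eu\gamma{\delta''}=0 .
$$
Since $C$ is general, $\ext(\delta',\delta'')=0$ by (S1). Together with $\ext(\gamma,\delta'')=0$, this gives $\ext(\gamma+\delta',\delta'')=0$. So every representation of dimension $\beta$ has a quotient of dimension $\delta''\neq\beta$. As $\beta$ is stable, $\delta''=0$.

Thus the stable factors of a general $C$ are among the finitely many stable factors of $\bar I$. The variety $M_{\eu\kappa\cdot}(\delta)$ is then a point, which proves the claim.

Now take any point of $Z_\gamma\cap\cZ^\circ$, with kernel $K$ and cokernel $C$. By \eqref{eq:C0}, $\Delta(K,\cdot)$ is not zero. By the claim, its $m$-th power spans $\SI(\delta)_{\eu{m\kappa}\cdot}$. By Lemma~\ref{lem:relevant}, for some $m$ this space contains a function $\Delta(K_m,\cdot)$ that does not vanish at $C$. Hence $\Delta(K,C)\neq0$.
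\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:theta}}

By Lemma~\ref{lem:relevant}, $\cZ^\circ$ has dimension at most $e$. So it is a complete intersection of pure dimension $e$, in which $Z_\gamma$ has codimension $h(\gamma)$. By Lemmas~\ref{lem:slice}--\ref{lem:key}, it is smooth at the general point of every stratum, and at all points of the strata with $h(\gamma)=0$. It is therefore normal, by Serre's criterion.

Let us show that its singular locus has codimension at least $3$. Otherwise, this locus contains a divisor of a stratum with $h(\gamma)=1$. That divisor comes from a prime divisor $B\subset R_\kappa\times R_\delta$ on which $\Ext(K,C)\neq0$, that is $\dim\Hom(K,C)\geq2$. One component of $\cY$ is generically a line bundle over $R_\kappa\times R_\delta$, and it contains the zero section. Over a dense open subset of $B$, $\cY$ contains a vector bundle whose total dimension is at least that of this component. This bundle must lie in another component. The two components meet along $B\times\{0\}$, which contradicts the normality of $\cZ^\circ$.

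By generic smoothness, the fiber of $\cZ^\circ$ over a general $V$ is a complete intersection of dimension $\dim R_\beta$, with singular locus of codimension at least $3$. It is a $\CC^*$-bundle over $\tilde\Theta$. Now $\Theta$ is the preimage, under a good quotient by a connected group, of an ample divisor of $M$. As $\dim M\geq2$, it is connected. The proper map $\pi$ has the fibers $\PP\Hom(V,W)$, so $\tilde\Theta$ is connected. Being normal, it is irreducible. This proves (1).

It follows that $\Theta$ is irreducible and that $\pi$ is generically finite. Let $\Sigma\subset\Theta$ be the locus where $\dim\Hom(V,W)\geq2$. Its preimage is a proper closed subset of $\tilde\Theta$ with positive-dimensional fibers, so $\Sigma$ has codimension at least $3$ in $R^\rss$. Outside $\Sigma$, the matrix $\partial^V_\cW$ is locally equivalent to ${\rm diag}(1,\dots,1,\Delta)$, so $\pi$ is an isomorphism there. Along $\Sigma$, the function $\Delta(V,\cdot)$ vanishes to order at least $2$. Hence (2) follows from (1). \qed

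\subsection{Five rectangles}

Let $S$ be the quintic del Pezzo surface. Its Cox ring is the Pl\"ucker algebra $\CC[(\CC^2)^5]^{\SL_2}$, and the ten Pl\"ucker coordinates define its ten lines \cite{BP}. Accordingly, $\Pic S$ is the lattice of $a\in\ZZ^5$ with even sum $2N(a)$, the lines have classes $e_i+e_j$, and
$$
a\cdot b=N(a)N(b)-\sum a_ib_i,\qquad -K_S\cdot a=N(a).
$$
We call $a$ \emph{admissible} if it is nef and big, that is, if $a_i+a_j\leq N(a)$ for all $i\neq j$ and $a\cdot a>0$. The $a_i$ are then positive, being the degrees of $a$ on the five pencils of conics.

For $c\geq2$, let $N_c$ be the least positive integer $N$ with $N(N+5)\geq10(c-1)$. Solving this inequality gives
\begin{equation}\label{eq:D}
D(c)=2c-1-N_c .
\end{equation}
We have $2\leq N_c\leq c$, and $N_c\leq c-1$ exactly when $c\geq6$. Thus $c-1\leq D(c)\leq2c-3$, and $D(c)\geq c$ exactly when $c\geq6$.

\begin{lemma}\label{lem:five}
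Let $a$ be admissible and set $N=N(a)$. Then $\Rec_a$ is primitive, and the algebra of the presentation \eqref{eq:star} is $\bigoplus_pH^0(S,pa)$. Moreover $c\geq3$, and
$$
2c-2=a\cdot a+N,\qquad d=2,\qquad d'=a\cdot a+1=2c-1-N,\qquad N_c\leq N\leq c .
$$
\end{lemma}

\begin{proof}
The description of the algebra is that of the Cox ring. Five pairwise independent vectors of $\CC^2$ form a stable representation, and $\eu\beta\beta=-1$. So $\Rec_a$ is primitive with $d=2$.

As $a_i+a_j\leq N$, a general zero of a Pl\"ucker coordinate is semistable, so the unstable locus has codimension at least $2$. By Proposition~\ref{prop:theta}, the polynomial $\Delta(V,\cdot)$ is irreducible for general $V$. By (D2), $\alpha$ is stable, and so $d'=1-\eu\alpha\alpha=1+a\cdot a$.

Riemann-Roch and Kawamata-Viehweg vanishing give $c=1+\frac12(a\cdot a+N)$ and $h^0(K_S+a)=c-N$. Hence $N\leq c$. Finally, $\sum a_i^2\geq\frac45N^2$ gives $N^2\geq5\,a\cdot a=5(2c-2-N)$. Therefore $N\geq3$, $c\geq3$ and $N\geq N_c$.
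\end{proof}

\begin{lemma}\label{lem:arith}
For every $c\geq3$, there is an admissible $a$ with $N(a)=N_c$ and $a\cdot a=2c-2-N_c$.
\end{lemma}

\begin{proof}
Set $N=N_c$. We look for five integers with sum $B=2N$ and sum of squares $A=N(N+1)-2c+2$. The integers $A$ and $B$ are even. By the definition of $N_c$, the integer $m=5A-B^2=N(N+5)-10(c-1)$ satisfies $0\leq m<2N+4$. If $m=0$, take $a_i=B/5$.

If $m>0$, we use Cauchy's argument for polygonal numbers. Choose an odd $a_5$ with $|5a_5-B|\leq5$. When $B\equiv\pm4,\pm2,0$ modulo $10$, we have respectively $|5a_5-B|=1,3,5$ and $m\geq4,6,10$. Setting $b=B-a_5$, we deduce that
$$
4(A-a_5^2)-b^2=\tfrac15\left(4m-(5a_5-B)^2\right)
$$
is positive. This integer is $3$ modulo $8$, so it is a sum of three odd squares $x^2+y^2+z^2$. Choose the sign of $z$ so that $4$ divides $b+x+y+z$. Let $a_1,\dots,a_4$ be the integers $\frac14(b\pm x\pm y\pm z)$ with an even number of minus signs. Their sum is $b$ and the sum of their squares is $A-a_5^2$, as required.

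In both cases $a\cdot a=2c-2-N\geq c-2>0$. The numbers $v_i=a_i-\frac25N$ satisfy $\sum v_i=0$ and $\sum v_i^2=m/5$. By Cauchy-Schwarz, for $i\neq j$,
$$
(v_i+v_j)^2\leq\frac65\cdot\frac m5<\frac{12N+24}{25}\leq\frac{(N+5)^2}{25}.
$$
Hence $a_i+a_j<N+1$, and $a$ is admissible.
\end{proof}

\section{Proof of the main theorems}

\subsection{Quotients of dimension at least $3$}

\begin{prop}\label{prop:dim3}
If $F$ is primitive and $d\geq3$, then $d'\leq c-1$.
\end{prop}

By Proposition~\ref{prop:tight}, we may assume that the presentation is tight. Let $V\in R_\alpha$ be general, and let $Y$ be the smooth locus of $\tilde\Theta$.

\step{1. Vanishing of $H^1(Y,\cO)^G$.}

Write $\Phi(V)=[\cE^0\to\cE^1]$, and let $r$ be the common rank of these bundles. The line bundle $\cL=\det\cE^1\otimes(\det\cE^0)^{-1}$ on $R^\rss$ is the pullback of $L$. The scheme $\tilde\Theta\subset\PP(\cE^0)$ is the zero locus of a section of $\cE^1(1)$, and it has codimension $r$. So its structure sheaf is resolved by the Koszul complex, with terms $(\wedge^i\cE^1)^*(-i)$. Only the terms $i=0$ and $i=r$ have nonzero direct images. We obtain an exact triangle $\cL^{-1}\to\cO\to R\pi_*\cO_{\tilde\Theta}$, and an exact sequence
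$$
H^1(M,\cO)\longrightarrow H^1(\tilde\Theta,\cO)^G\longrightarrow H^2(M,L^{-1}).
$$
Recall that $M$ has rational singularities. The first term vanishes because $M$ is unirational. The last one vanishes by Kodaira vanishing, because $\dim M\geq3$. Finally, $\tilde\Theta$ is Cohen-Macaulay and $\tilde\Theta\setminus Y$ has codimension at least $3$, so $H^1(Y,\cO)=H^1(\tilde\Theta,\cO)$.

\step{2. Deformations of $V$ with fixed determinant.}

Consider the rational map $R_\alpha\dashrightarrow\PP(\SI(\beta)_\sigma)$ sending $V'$ to $[\Delta(V',\cdot)]$. Since $V$ is general, the fiber through $V$ is smooth at $V$. Let $T$ be a smooth connected neighborhood of $V$ in this fiber. Then
\begin{equation}\label{eq:T}
\dim T\geq\dim R_\alpha-(c-1).
\end{equation}
The cokernels $\cF_{V'}$ of $\partial^{V'}_\cW$, for $V'\in T$, form a flat family of equivariant sheaves on the fixed divisor $\Theta$. Let $\Theta_{\rm sm}$ be the smooth locus of $\Theta$. On $T\times\Theta_{\rm sm}$ the matrix has corank one, so this family is a line bundle there. By Proposition~\ref{prop:theta}, $\Theta_{\rm sm}$ is an open subset of $Y$. Extend the line bundle to an equivariant coherent sheaf on the smooth variety $T\times Y$, and take the double dual. We obtain an equivariant line bundle on $T\times Y$.

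Let $\xi$ be a tangent vector to $T$ at $V$. It defines a self-extension of $V$, whose image under $\Phi$ is the first-order deformation
\begin{equation}\label{eq:ext}
0\to\cF_V\to\cF_\xi\to\cF_V\to0 .
\end{equation}
The deformation of our line bundle on $Y$ in the direction $\xi$ has its class in $H^1(Y,\cO)^G=0$. Hence \eqref{eq:ext} splits outside the singular locus of $\Theta$. This locus has codimension at least $3$ in $R^\rss$. The sheaves in \eqref{eq:ext} have projective dimension at most one, so they have depth at least $2$ along it, and the splitting extends to $R^\rss$. As $G$ is reductive, \eqref{eq:ext} splits equivariantly.

\step{3. Conclusion.}

By Lemma~\ref{lem:ff}, the class of $\xi$ in $\Ext(V,V)$ is zero, that is, $\xi$ is tangent to the orbit $G_\alpha\cdot V$. Since $\alpha$ is stable, this orbit has codimension $d'$. So $\dim T\leq\dim R_\alpha-d'$, and \eqref{eq:T} gives $d'\leq c-1$. \qed

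\subsection{Quotients of dimension $2$}

\begin{prop}\label{prop:dim2}
Assume that $F$ has a tight presentation and that $d=2$. Then there is an admissible $a$ such that $F=\Rec_a$ and the algebra of the presentation is $\bigoplus_pH^0(S,pa)$.
\end{prop}

As $\eu\beta\beta=-1$, the vector $\beta$ is indivisible and Lemma~\ref{lem:X} applies. The morphism $X\to M$ contracts no curve, so $X=M$. By \eqref{eq:RR}, $d'=L^2+1$.

\step{1. The surface $M$ is a blow-down of $S$.}

The surface $M$ is unirational, hence rational, and $H^1(T_M)=0$. If $X_1$ is the blow-up of a smooth surface $X_0$ at a point $x$, there is an exact sequence
$$
H^0(T_{X_0})\to T_xX_0\to H^1(T_{X_1})\to H^1(T_{X_0})\to0 .
$$
So a minimal model of $M$ has $H^1(T)=0$, and it is $\PP^2$ or $\PP^1\times\PP^1$. Moreover, each blow-up leading to $M$ is centered in an open orbit of the automorphism group, hence at a general point. The surface $S$ has no nonzero vector field, so this process cannot go beyond $S$.

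\step{2. The pair $(M,L)$ determines $F$.}

The bundles $\cU_x$ form an exceptional collection of length $|Q_0|$, while $K_0(M)$ has rank $|Q_0|+1$. On a del Pezzo surface, every exceptional collection extends to a full one, and every exceptional object of nonzero rank is a shifted vector bundle \cite{KO}. So the image of $\Phi$ is the category $\cE^\perp$ of objects $\mathcal G$ with $R\Hom(\cE,\mathcal G)=0$, for some exceptional object $\cE$.

Let $r=\rk\cE$. The classes $\Phi(\beta)$ and $[\cO_{pt}]-r[\cE]$ both lie in $K_0(\cE^\perp)$, and both satisfy $\chi(\cdot,y)=\rk y$ for all $y\in K_0(\cE^\perp)$. They are therefore equal, and comparing ranks gives $r^2=1$. So $\cE$ is a shifted line bundle, and after twisting $\cU$ we may assume that $\cE=\cO$. Then $\Phi(\beta)=[\cO_{pt}]-[\cO]$, and $\Phi(\alpha)$ is the unique class with rank $0$, first Chern class $-L$ and Euler characteristic $0$.

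Consequently, if two tight presentations have the same $(M,L)$, there is an equivalence between the derived categories of their quivers that matches the pairs $(\alpha,\beta)$. These quivers are connected and wild. By \cite[Section 4]{Hap}, such an equivalence sends the indecomposable projectives, up to a shift, to a slice of the transjective component. Hence it acts on dimension vectors, up to sign, by a sequence of reflections at sinks and sources followed by an isomorphism of quivers. As $\alpha$ and $\beta$ are imaginary roots, they remain positive under all reflections, and the sign is $+$. Each such reflection preserves $p\alpha\circ q\beta$, by duality of Grassmannians (the castling transform of \cite{Kac80}). So the two presentations define the same function.

\step{3. Conclusion.}

Let $a$ be the pullback of $L$ to $S$; it is admissible. By Lemma~\ref{lem:five} and Proposition~\ref{prop:tight}, the function $\overline{\Rec}_a$ has a tight presentation with quotient $(M,L)$. By Step~2, it equals $F$. Since $d'(F)=L^2+1=d'(\Rec_a)$, Proposition~\ref{prop:tight} gives $F=\Rec_a$. \qed

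\subsection{Proof of Theorem~\ref{th:growth}}\label{sec:growth}

We prove the upper bounds for $d'$; those for $d$ follow by transposition. There are four cases in Proposition~\ref{prop:factor}.
\begin{itemize}
\item If $F(p,q)=\binom{ap+bq}{bq}$, then $d'=a\leq c-1$.
\item If $F$ is primitive and $d\geq3$, then $2\leq d'\leq c-1$ by Proposition~\ref{prop:dim3}.
\item If $F$ is primitive and $d=2$, then $\bar F=\Rec_a$ by Proposition~\ref{prop:dim2}. Lemma~\ref{lem:five} and \eqref{eq:D} give $c\geq3$ and $d'(F)\leq d'(\bar F)\leq D(c)$. If $d'(F)=D(c)$, then $F=\bar F$.
\item Suppose that $F$ has at least two factors, with values $c_i\geq2$ at $(1,1)$. The previous cases give $d'\leq\sum(2c_i-3)$. Since $(2c_1-3)+(2c_2-3)\leq c_1c_2-2$, an induction gives $d'\leq c-2$.
\end{itemize}
This proves the upper bound in (1), assertion (3) and the second half of (4). It also shows that primitive functions have $c\geq3$.

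Every factor has $d\geq1$, and primitive factors have $d\geq2$. So $d\geq1$, with equality only if $F(p,q)=\binom{ap+q}{q}$, in which case $a=c-1$. This completes (4). The value $d=1$ is reached by $\Rec_{(m,m,m,m)}$ with $m=c-1$, whose value at $(p,1)$ is $mp+1$ by the Clebsch-Gordan rule.

We have $D(2)=1$. For $c\geq3$, take $a$ as in Lemma~\ref{lem:arith}. By Lemma~\ref{lem:five}, the transpose of $\Rec_a$ has value $c$ at $(1,1)$ and satisfies $d=D(c)$. This completes (1). Being primitive, this function has degree $(D(c)-1)q^2+1$ in $p$.

It remains to prove the upper bound in (2). Write $\deg_pF(p,q)=Aq^2+Bq+C$ as in Proposition~\ref{prop:factor}, so that $A+B+C=d\leq D(c)$. If $C\geq1$, this degree is at most $(d-1)q^2+1$. If $C=0$, it equals $dq$, and $D(c)q\leq(D(c)-1)q^2+1$ because $D(c)\geq2$. \qed

\subsection{Proof of Theorem~\ref{th:small}}

Let $c\in\{3,4\}$. If $F$ is not primitive, it has no primitive factor, since such a factor has $c\geq3$. This gives the five functions of the table that are made of binomials. Assume now that $F$ is primitive. By Theorem~\ref{th:growth}, $2\leq d,d'\leq c-1$. Up to transposition, there are two cases.

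\medskip
\noindent\underline{Case 1:} $d=2$.

Using the first two operations in the proof of Proposition~\ref{prop:tight}, choose a presentation of $F$ with $\alpha$ stable and $\beta$ sincere. We have $\bar F=\Rec_a$. Since $N_c=c$, Lemma~\ref{lem:five} gives $N(a)=c$ and $a\cdot a=c-2$. Up to order, $a=(2,1,1,1,1)$ if $c=3$, and $a=(2,2,2,1,1)$ if $c=4$.

If $c=3$, then $d'(F)=2=d'(\bar F)$, so $F=\Rec_{(2,1,1,1,1)}$. This applies in particular to $\Mat_3$, so $F=\Mat_3$.

If $c=4$, we must show that $d'(F)\geq3$. The class $a=(1,1,1,1,0)+(1,1,1,0,1)$ is the pullback of $\cO(1,1)$ from $\PP^1\times\PP^1$. So $\SI(\beta)_\sigma$ has a basis $(s_{ij})_{i,j=1,2}$ with $s_{11}s_{22}=s_{12}s_{21}$. Since $\CC[R_\beta]$ is factorial, $s_{ij}=x_iy_j$, where $x_1,x_2$ are independent semi-invariants of a common weight, and so are $y_1,y_2$. By (D1), $\alpha=\alpha_1+\alpha_2$ with $\alpha_i\circ\beta\geq2$.

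The moduli spaces of $\alpha_1$ and $\alpha_2$ for the weight $-\eu\cdot\beta$ thus have positive dimension. Direct sum maps their product, with finite fibers, into the non-stable locus of the moduli space of $\alpha$. Hence $d'(F)\geq3$, and $F=\Rec_{(2,2,2,1,1)}$.

\medskip
\noindent\underline{Case 2:} $c=4$ and $d=d'=3$.

As $d'(\bar F)\leq3$, the function $F$ has a tight presentation. We have $\eu\alpha\alpha=\eu\beta\beta=-2$, so $\beta$ is indivisible. Let $X$ be the threefold of Lemma~\ref{lem:X}, and denote again by $L$ the pullback of $L$ to $X$. By \eqref{eq:RR}, $-K_X\cdot L^2=4$. We shall prove that $L^3=1$.

First, we show that $(-K_X)^3>16$. Let $(u,v)=\eu uv+\eu vu$, and let $w$ be the Coxeter element such that $\eu{wu}v=-\eu vu$. Then $-K_X=L_{\beta+w\beta}$, and $w\beta\neq\beta$ because $\eu\beta\beta\neq0$. The negative of an imaginary root is conjugate to a dominant weight under the Weyl group. Two distinct elements $u,v$ of the orbit of a dominant weight satisfy $(u,v)<(u,u)$ \cite[Proposition 11.4]{Kac90}. So $(\beta,w\beta)<-4$, and \eqref{eq:RR} gives
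$$
(-K_X)^3=-2\eu{\beta+w\beta}{\beta+w\beta}=8-2(\beta,w\beta)>16 .
$$

Next, we show that a multiple of $-K_X$ has no fixed component. The Schur root $\beta$ is stable for $\theta=\eu\beta\cdot-\eu\cdot\beta$ \cite[Theorem 6.1]{Sch92}. Suppose that the $\theta$-unstable locus contains a prime divisor, and let $W$ be a general point of it. By Lemma~\ref{lem:X}, $W$ is $\sigma$-stable, so its endomorphisms are scalars. Let $W_1$ be the first step of its Harder-Narasimhan filtration for $\theta$, let $W_2=W/W_1$, and let $\beta_i=\dim W_i$. Lemma~\ref{lem:codim} gives $\eu{\beta_1}{\beta_2}=-1$. Also $\Hom(W_2,W_1)=0$, so
$$
0<\theta(\beta_1)=\eu{\beta_2}{\beta_1}-\eu{\beta_1}{\beta_2}=1-\dim\Ext(W_2,W_1).
$$
Then $W=W_1\oplus W_2$, which is a contradiction.

For a suitable $m$, the system $|-mK_X|$ therefore has no fixed component, and it maps $X$ birationally to $M_\theta(\beta)$. So its general member is irreducible, and $K_X^2\cdot L\geq0$. Apply the Hodge index theorem on resolutions of general members of $|-mK_X|$ and of $|mL|$. We get
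$$
(K_X^2\cdot L)^2\geq(-K_X\cdot L^2)(-K_X)^3>64,\qquad 16=(K_X\cdot L^2)^2\geq(K_X^2\cdot L)\,L^3 .
$$
Hence $L^3=1$.

A polarized threefold with $L^3=1$ and $h^0(L)=4$ is $(\PP^3,\cO(1))$ \cite[Chapter I]{Fuj}. As $X\to M=\PP^3$ contracts no divisor, it is an isomorphism. By Lemma~\ref{lem:X}(1), $Q$ has two vertices, joined by $k\geq3$ arrows. After reflections, the two entries $x\leq y$ of $\beta$ satisfy $2y\leq kx$. Then $-2=x^2+y^2-kxy\leq(2-k)x^2$, which forces $x=y=1$ and $k=4$. Since $c=4$, we have $\sigma=(1,-1)$ and $F=\Mat_4$.

\medskip

It remains to write the nine functions in the form \eqref{eq:F}. Transposes are obtained by conjugating partitions, and the functions $\Rec_a$ were treated in Section~\ref{sec:setting}. By Section~\ref{sec:growth} and Case 1, this covers all of them except $\binom{p+q}{q}^2$ and $\Mat_4$.

For the former, take $\lambda=\mu=(4,3,2,2,1)$ and $\nu=(7,6,5,3,2,1)$. In a Littlewood-Richardson tableau for the bidilated triple, the first $3q$ rows use up all the entries at most $3q$. So the tableau splits into two independent tableaux. Each of them is counted by the bidilation of $c_{21,21}^{321}=2$.

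For the latter, take $\Rec_a$ with $a=(3,1,1,1,1,1)$. In \eqref{eq:star} the vector $\beta$ is stable, so $d=3$. By conjugation, $\Rec_a(1,q)$ is the Kostka number of shape $(2q,q,q,q)$ and content $(q,q,q,q,q)$. This is the multiplicity of the zero weight in the Cartan product of $S^q\CC^5$ and its dual, namely $\binom{q+4}{4}-\binom{q+3}{4}=\binom{q+3}{3}$. So $c=4$ and $d'=3$, and $\Rec_a=\Mat_4$ by Case 2. \qed

\section{About the case $c_{\lambda,\mu}^\nu>4$}

We do not have the complete list of bidilation functions for $c\geq5$. For $c\geq6$, Theorem~\ref{th:growth} and Lemma~\ref{lem:five} do give all those of maximal degree. They are the functions $\Rec_a(q,p)$, where $a$ is admissible, $N(a)=N_c$ and $a\cdot a=2c-2-N_c$.

\begin{exple}
Belkale's triple is $\lambda=\mu=(3,3,2,2,1,1)$ and $\nu=(4,4,4,3,3,2,2,2)$. By \cite[Section 6]{CR}, it has $c=6$ and $d=6=D(6)$. Here $N_c=5$, and the only possible $a$ is $(2,2,2,2,2)=-K_S$. Therefore, for all $p$ and $q$,
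$$
c_{\lambda(p,q),\mu(p,q)}^{\nu(p,q)}=\dim\left(\big(S^{(2q)^p}\CC^{2p}\big)^{\otimes5}\right)^{\SL_{2p}} .
$$
For $p=1$, this is $h^0(S,-qK_S)=\frac52(q^2+q)+1$, in agreement with the computation in \cite{CR}.

For every $k\geq1$, the triple $(\lambda(1,k),\mu(1,k),\nu(1,k))$ has $c=\frac52(k^2+k)+1$ and $d=5k^2+1$. Since $40c-15=(10k+5)^2$, all these triples reach the bound $D(c)$, with no rounding.
\end{exple}

\begin{thebibliography}{BBFPR}
\bibitem[BP]{BP} V.~Batyrev and O.~Popov, \emph{The Cox ring of a del Pezzo surface}, Progr. Math. 226, Birkh\"auser, 2004.
\bibitem[Bea]{Bea} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).
\bibitem[Bel]{Bel} P.~Belkale, \emph{Geometric proof of a conjecture of Fulton}, Adv. Math. 216 (2007).
\bibitem[BBFPR]{BBFPR} P.~Belmans, A.-M.~Brecan, H.~Franzen, G.~Petrella and M.~Reineke, \emph{Rigidity and Schofield's partial tilting conjecture for quiver moduli}, arXiv:2311.17003.
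\bibitem[BBFR]{BBFR} P.~Belmans, A.-M.~Brecan, H.~Franzen and M.~Reineke, \emph{Vector fields and admissible embeddings for quiver moduli}, Moduli 2 (2025).
\bibitem[BV]{BV} S.~Brivio and A.~Verra, \emph{Pl\"ucker forms and the theta map}, Amer. J. Math. 134 (2012).
\bibitem[CR]{CR} P.-E.~Chaput and N.~Ressayre, \emph{Bidilation of small Littlewood-Richardson coefficients}, arXiv preprint, 2022.
\bibitem[DW00]{DW00} H.~Derksen and J.~Weyman, \emph{Semi-invariants of quivers and saturation for Littlewood-Richardson coefficients}, J. Amer. Math. Soc. 13 (2000).
\bibitem[DW02]{DW02} H.~Derksen and J.~Weyman, \emph{On the Littlewood-Richardson polynomials}, J. Algebra 255 (2002).
\bibitem[DW11]{DW11} H.~Derksen and J.~Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011).
\bibitem[Fuj]{Fuj} T.~Fujita, \emph{Classification theories of polarized varieties}, Cambridge Univ. Press, 1990.
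\bibitem[GPS]{GPS} A.~Garber, I.~Pak and Z.~Slonim, \emph{On stretched Kostka polynomials}, arXiv:2611.18973.
\bibitem[Hap]{Hap} D.~Happel, \emph{On the derived category of a finite-dimensional algebra}, Comment. Math. Helv. 62 (1987).
\bibitem[Ike]{Ike} C.~Ikenmeyer, \emph{Small Littlewood-Richardson coefficients}, J. Algebraic Combin. 44 (2016).
\bibitem[Kac80]{Kac80} V.~Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. 56 (1980).
\bibitem[Kac90]{Kac90} V.~Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge Univ. Press, 1990.
\bibitem[Kin]{King} A.~King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem[KTT]{KTT} R.~King, C.~Tollu and F.~Toumazet, \emph{Stretched Littlewood-Richardson and Kostka coefficients}, in Symmetry in Physics, Amer. Math. Soc., 2004.
\bibitem[KTW]{KTW} A.~Knutson, T.~Tao and C.~Woodward, \emph{The honeycomb model of $GL_n(\CC)$ tensor products II}, J. Amer. Math. Soc. 17 (2004).
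\bibitem[KO]{KO} S.~Kuleshov and D.~Orlov, \emph{Exceptional sheaves on del Pezzo surfaces}, Russian Acad. Sci. Izv. Math. 44 (1995).
\bibitem[LP]{LP} L.~Le Bruyn and C.~Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).
\bibitem[Pra]{Pra} D.~Prasad, \emph{On a conjecture of King-Tollu-Toumazet for rectangular Kostka coefficients}, arXiv:2610.21921.
\bibitem[Sch91]{Sch91} A.~Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. 43 (1991).
\bibitem[Sch92]{Sch92} A.~Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem[She]{She} C.~Sherman, \emph{Quiver generalization of a conjecture of King, Tollu, and Toumazet}, J. Algebra 480 (2017).
\bibitem[Tel]{Tel} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\end{thebibliography}

\end{document}
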